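\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\rr{\mathbb{R}}
\def\ccc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\clo{\mathcal{O}}
\def\clk{\mathcal{K}}
\def\cld{\mathcal{D}}
\def\cll{\mathcal{L}}
\def\cle{\mathcal{E}}
\def\cla{\mathcal{A}}
\def\ud{\mathrm{d}}
\def\supp{\mathrm{supp}\,}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Integrable Three-Forms of Indefinite Type on Symplectic Six-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable primitive 3-form on a symplectic 6-manifold induces a metric of signature $(6,0)$, $(2,4)$ or $(3,3)$. We solve the existence problem for closed forms of the two indefinite types on closed manifolds. They satisfy the parametric $h$-principle in every primitive cohomology class, and they can be chosen with Hitchin's quartic invariant constant. In particular, a symplectic half-flat $\mathrm{SU}(1,2)$-structure exists if and only if the manifold is spin and $c_1^3-4c_1c_2+8c_3=0$. A symplectic half-flat $\mathrm{SL}(3,\rr)$-structure exists if and only if the tangent bundle has an orientable Lagrangian subbundle.
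\end{abstract}

\section{Introduction}

Since the work of Hitchin \cite{hitchin}, stable 3-forms have been a basic tool in six-dimensional geometry. In the presence of a symplectic form, the primitive ones fall into three types, with stabilizers $\mathrm{SU}(3)$, $\mathrm{SU}(1,2)$ and $\mathrm{SL}(3,\rr)$. Fei \cite{fei} studied all of these types together and introduced several integrability conditions for them. A form $\varphi$ is called \emph{integrable} if it is closed, and \emph{$Q$-integrable} if its quartic invariant $Q(\varphi)$ is constant. A stable primitive form with both properties defines a symplectic half-flat structure.

The first question is which symplectic manifolds carry such forms. It has mostly been approached through examples with large symmetry; see \cite{bt,ct,tv,pr} for the definite type, \cite{clss,sh} for indefinite half-flat structures, and \cite[Section 5]{fei} for nilmanifolds and solvmanifolds. When no symplectic form is imposed, closed stable 3-forms obey the $h$-principle, by work of Donaldson \cite{donaldson} and Mayther \cite{mayther1,mayther2}. Their results do not control primitivity. That constraint replaces $\ud$ by a second order potential and halves the space in which a corrugation can take its values. For the type $\mathrm{SU}(1,2)$ the resulting relation is not ample, so Gromov's theorem on ample relations \cite{gromov} does not apply.

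In this paper we answer the question completely for the two indefinite types, on every closed symplectic 6-manifold and with the symplectic form fixed. Integrable forms satisfy the parametric $h$-principle in every cohomology class (Theorem \ref{hprinciple}). The nonlinear equation $Q(\varphi)=\mathrm{const}$ can then be solved smoothly (Theorem \ref{main}). Existence is therefore decided by explicit topological conditions (Theorem \ref{criterion}). We do not settle the definite type, which is the one used in the Type IIA flow \cite{fppz}. For that type we show only that the approximation result behind our proofs is false.

This paper is organized as follows. Section 2 contains the linear algebra. In Section 3 we show that corrugations can multiply an indefinite form by an arbitrarily large factor while only rotating it by unitary transformations, and we deduce the $h$-principle. In Section 4 we make $Q$ constant. Section 5 gives the existence criteria and examples, and discusses the definite type.

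\section{Three-forms along a covector}

Let $V=\rr^6$ with $\omega=e^{12}+e^{34}+e^{56}$, and let $\mathrm{U}(3)$ be the unitary group for the complex coframe $\zeta^j=e^{2j-1}+ie^{2j}$. We trivialize $\bigwedge^6V^*$ by $\omega^3/3!$. We write $\Lambda$ for contraction with $\omega$, normalized by $\Lambda\omega=3$, and $\bigwedge^3_0V^*$ for the primitive 3-forms. As in \cite{fei}, define $K(\varphi)\in\mathrm{End}\,V$, $F(\varphi)\in\bigwedge^3_0V^*$ and $Q(\varphi)\in\rr$ by
\[\iota_{K(\varphi)v}\frac{\omega^3}{3!}=-\iota_v\varphi\wedge\varphi,\qquad \iota_vF(\varphi)=-2\iota_{K(\varphi)v}\varphi,\qquad Q(\varphi)=-\varphi\wedge F(\varphi).\]
We use the following known facts, see \cite{hitchin,bryant,fei}.
\begin{enumerate}
\item The stable forms in $\bigwedge^3_0V^*$ are those with $Q\neq0$. They form three open orbits of $\rr_{>0}\times\mathrm{Sp}(V)$, denoted by $\clo_-^+$, $\clo_-^-$ and $\clo_+$. We have $Q<0$ on the first two and $Q>0$ on the third.
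\item The stabilizers in $\mathrm{Sp}(V)$ are $\mathrm{SU}(3)$, $\mathrm{SU}(1,2)$ and $\mathrm{SL}(3,\rr)$ respectively. The quadratic form $q(v)=\iota_v\varphi\wedge\iota_v\varphi\wedge\omega$ has signature $(6,0)$, $(2,4)$ and $(3,3)$ respectively.
\item The map $F$ preserves each of the three orbits, and $F(F(\varphi))=-Q(\varphi)^2\varphi$. The differential of $Q$ at $\varphi$ is $\ell_\varphi(\psi)=-4\psi\wedge F(\varphi)$.
\end{enumerate}

On a symplectic 6-manifold we consider the operator
\[\cld=\ud\Lambda\ud\]
on primitive 3-forms, as in \cite{ty}. Its values are exact and primitive. Indeed, if $\gamma$ is primitive then $\ud\gamma=\omega\wedge\beta$ for a primitive 2-form $\beta$, so that $\cld\gamma=\ud\beta$ and $\omega\wedge\ud\beta=0$. The principal symbol of $\cld$ is $\sigma(\xi)\gamma=\xi\wedge\Lambda(\xi\wedge\gamma)$, and we denote its image by $W_\xi$.

Since $\mathrm{Sp}(V)$ is transitive on nonzero covectors, it suffices to understand $\xi=e^1$. Let $Z$ be the space of primitive 2-forms in $e^3,\dots,e^6$, with the inner product given by $\beta\wedge\beta'=2\<\beta,\beta'\>e^{3456}$. It has the orthogonal basis
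\[a_1=e^{35}-e^{46},\quad a_2=e^{36}+e^{45},\]
\[b_1=e^{35}+e^{46},\quad b_2=e^{45}-e^{36},\quad b_3=e^{34}-e^{56},\]
with $\<a_i,a_i\>=1$ and $\<b_i,b_i\>=-1$. The subgroup $\mathrm{U}(2)$ fixing $e^1$ and $e^2$ acts on $Z$ as $\mathrm{SO}(2)\times\mathrm{SO}(3)$. Every primitive 3-form can be written uniquely as
\begin{equation}\label{split}
e^1\wedge\beta+e^2\wedge\beta'+\alpha\wedge(e^{12}-e^{34}-e^{56}),
\end{equation}
where $\beta,\beta'\in Z$ and $\alpha$ is a combination of $e^3,\dots,e^6$.

\begin{lemma}\label{linear}~
\begin{enumerate}
\item The symbol $\sigma(e^1)$ sends (\ref{split}) to $e^1\wedge\beta'$. Thus $W_{e^1}=e^1\wedge Z$, and likewise $W_{e^2}=e^2\wedge Z$.
\item We have
\begin{equation}\label{gram}
Q(e^1\wedge\beta+e^2\wedge\beta')=16\left(\<\beta,\beta'\>^2-\<\beta,\beta\>\<\beta',\beta'\>\right).
\end{equation}
\item If $\varphi$ is stable and $\xi\neq0$, then $\ell_\varphi$ does not vanish identically on $W_\xi$.
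\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from $\Lambda(e^{12}\wedge\beta')=\beta'$; the term containing $\alpha$ contributes a multiple of $e^1\wedge e^1\wedge\alpha=0$. In Part 2, the left side is a quartic invariant of $\mathrm{SL}(2,\rr)\times\mathrm{SO}_0(2,3)$, hence a multiple of the Gram determinant. The constant is fixed by $Q(e^{135}+e^{246})=4$. This is also a special case of \cite[Lemma 5.1]{fei}.

For Part 3, take $\xi=e^1$ and write $F(\varphi)$ in the form (\ref{split}). For $b\in Z$ we have $e^1\wedge b\wedge F(\varphi)=e^{12}\wedge b\wedge\beta'$. If this vanishes for all $b$, then $\beta'=0$. By symplectic transformations we can then shrink first $e^1$ and then $\alpha$, so the closure of the $\mathrm{Sp}(V)$-orbit of $F(\varphi)$ contains $0$. This gives $Q(F(\varphi))=0$, contrary to the stability of $F(\varphi)$.
\end{proof}

From now on $\clo$ stands for either of the indefinite orbits $\clo_-^-$ and $\clo_+$.

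\begin{dfn}
Put $(p_1,p_2)=(b_1,b_3)$ if $\clo=\clo_-^-$, and $(p_1,p_2)=(a_1,a_2)$ if $\clo=\clo_+$. We set
\[\kappa_0=e^1\wedge p_1+e^2\wedge b_2,\qquad \clk=\mathrm{U}(3)\cdot\kappa_0,\qquad Q_0=Q(\kappa_0).\]
\end{dfn}

\begin{lemma}\label{compact}
The form $\kappa_0$ lies in $\clo$, and its stabilizer in $\mathrm{U}(3)$ is a maximal compact subgroup of its stabilizer in $\mathrm{Sp}(V)$. Moreover, let $b(\vartheta)=-\sin\vartheta\,b_1+\cos\vartheta\,b_3$. Then for all $\vartheta,\vartheta'\in\rr$ the form
\[\kappa(\vartheta,\vartheta')=e^1\wedge(\cos\vartheta\,p_1+\sin\vartheta\,p_2)+e^2\wedge(\cos\vartheta'\,b_2+\sin\vartheta'\,b(\vartheta))\]
belongs to $\clk$.
\end{lemma}
\begin{proof}
In the first case $Q_0=-16$ and $q(e_1)<0$, so $\kappa_0\in\clo_-^-$. Here $\kappa_0=\mathrm{Re}(\bar\zeta^1\wedge\zeta^2\wedge\bar\zeta^3)$. Its unitary stabilizer is a copy of $\mathrm{U}(2)$, where $A$ acts on $(\zeta^1,\zeta^3)$ and $\det A$ acts on $\zeta^2$.

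In the second case $Q_0=16$ and
\[2\kappa_0=(e^1+e^2)\wedge(e^3+e^4)\wedge(e^5-e^6)+(e^1-e^2)\wedge(e^3-e^4)\wedge(e^5+e^6).\]
The summands are volume forms of two orthogonal Lagrangian planes, so the unitary stabilizer is $\mathrm{SO}(3)$. In both cases we have found a maximal compact subgroup.

For the last statement, consider the coefficients of $e^1$ and $e^2$. In the first case they are orthonormal in the span of the $b_i$. In the second case they are unit vectors in the spans of the $a_i$ and of the $b_i$ respectively. The group $\mathrm{SO}(2)\times\mathrm{SO}(3)$ is transitive on pairs of either kind.
\end{proof}

We fix $\delta_0>0$ such that the $\delta_0$-neighborhood of $\clk$ is contained in $\clo$.

\section{The $h$-principle for integrable three-forms}

Let $(M,\omega)$ be a closed connected symplectic 6-manifold. Denote by $\Gamma(\clo)$ the space of smooth primitive 3-forms lying in $\clo$ pointwise, with the $C^\infty$ topology.

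An $\omega$-compatible almost complex structure $J$ gives a Riemannian metric, which we use for all norms, and a bundle with fiber $\clk$. Let $\phi\in\Gamma(\clo)$. By Lemma \ref{compact}, reducing the structure group defined by $\phi$ to a maximal compact subgroup yields a $J$ for which
\begin{equation}\label{polar}
\phi=\mu\kappa,\qquad \mu>0,\quad \kappa\in\Gamma(\clk).
\end{equation}
The same holds for smooth families.

Our first lemma is a corrugation in the style of Nash and Kuiper, with the Bessel function profile used in \cite{cds}. The covector field in it need not be integrable.

\begin{lemma}\label{twist}
Let $\xi$ be a nowhere vanishing 1-form on a coordinate ball $U\subset M$, and let $u,v$ be smooth sections of $W_\xi$ over $U$. Given $s\in C_c^\infty(U)$ and $\delta>0$, there exist a primitive 3-form $\gamma$ and a real function $\vartheta$, both smooth and supported in $\supp s$, such that
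\[\left|u+\cld\gamma-e^{s^2}(\cos\vartheta\,u+\sin\vartheta\,v)\right|<\delta.\]
The same holds when all data depend smoothly on a parameter in a closed disc.
\end{lemma}
\begin{proof}
The Bessel function $J_0(A)=\frac1{2\pi}\int_0^{2\pi}e^{iA\cos t}\ud t$ is even and equals $1-A^2/4+\cdots$ near $0$. It has negative derivative from $0$ up to its first zero. Hence there is a smooth odd function $A:\rr\to\rr$ with $J_0(A(y))=e^{-y^2}$. The loop
\[g(y,t)=e^{y^2+iA(y)\cos t}\]
has mean value $1$ in $t$. Let $G(y,t)$ be the periodic function of mean zero with $\partial_t^2G=g-1$. It is smooth, and $G(0,t)=0$.

Choose smooth primitive forms $\tilde u,\tilde v$ with $\sigma(\xi)\tilde u=u$ and $\sigma(\xi)\tilde v=v$. For $z\in\ccc$ write
\[E(z)=(\mathrm{Re}\,z)\,u+(\mathrm{Im}\,z)\,v,\qquad \tilde E(z)=(\mathrm{Re}\,z)\,\tilde u+(\mathrm{Im}\,z)\,\tilde v.\]
Given $\eta>0$, cover $\supp s$ by small cubes $U_1,\dots,U_n$ on which there are linear functions $f_k$ with $|\ud f_k-\xi|<\eta$. We can arrange that the multiplicity of the cover is at most a number $m$ depending only on the dimension. Choose $\chi_k\in C_c^\infty(U_k)$ with $\sum\chi_k^2=1$ on $\supp s$. Starting from $z_0=1$, define successively
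\[z_k=z_{k-1}\,g(\chi_ks,N_kf_k),\qquad \gamma_k=N_k^{-2}\,\tilde E\big(z_{k-1}\,G(\chi_ks,N_kf_k)\big).\]
Since $\cld$ has order two,
\[\cld\gamma_k=\sigma(\ud f_k)\tilde E(z_k-z_{k-1})+O(N_k^{-1}),\]
with an implied constant that is independent of $N_k$. We choose $N_k$ so large that the last term is smaller than $\eta/n$.

We have $|z_k|\le e^{s^2}$, and $z_k=z_{k-1}$ outside $U_k$. Hence $\gamma=\sum\gamma_k$ satisfies
\[|\cld\gamma-E(z_n-1)|\le Cm\,e^{\max s^2}\eta+\eta,\]
where $C$ does not depend on $\eta$. Finally $z_n=e^{s^2+i\vartheta}$ with $\vartheta=\sum A(\chi_ks)\cos(N_kf_k)$, so it suffices to take $\eta$ small. With parameters, we use cubes in the product of $U$ with the disc.
\end{proof}

\begin{prop}\label{amplify}
Let $\phi=\mu\kappa$ be as in (\ref{polar}), let $\tau\in C^\infty(M)$ and let $\delta>0$. There exist a primitive 3-form $\gamma$ supported in $\supp\tau$ and a section $\kappa'\in\Gamma(\clk)$ such that
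\[\left|\phi+\cld\gamma-e^{\tau^2}\mu\kappa'\right|<\delta.\]
The section $\kappa'$ is homotopic to $\kappa$ in $\Gamma(\clk)$ by a homotopy that is constant outside $\supp\tau$. The same holds when $\phi$, $J$ and $\tau$ depend smoothly on a parameter in a closed disc.
\end{prop}
\begin{proof}
First let $s$ be compactly supported in a coordinate ball $U$. As $U$ is contractible, it has a unitary coframe in which $\kappa=\kappa_0$. Apply Lemma \ref{twist} with
\[\xi=e^1,\qquad u=\mu\,e^1\wedge p_1,\qquad v=\mu\,e^1\wedge p_2,\]
obtaining $\gamma_1$ and $\vartheta$. Apply it again, with the same $s$ and with
\[\xi=e^2,\qquad u=\mu\,e^2\wedge b_2,\qquad v=\mu\,e^2\wedge b(\vartheta),\]
obtaining $\gamma_2$ and $\vartheta'$. Adding the two estimates, we see that $\phi+\cld(\gamma_1+\gamma_2)$ is as close as we like to $e^{s^2}\mu\,\kappa(\vartheta,\vartheta')$. By Lemma \ref{compact}, the forms $\kappa(t\vartheta,t\vartheta')$, $0\le t\le1$, give a homotopy in $\Gamma(\clk)$. It is constant outside $\supp s$.

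In general, choose finitely many functions $\rho_k$ supported in coordinate balls with $\sum\rho_k^2=1$, and carry out this step for $s=\tau\rho_1,\tau\rho_2,\dots$ in turn. Each step is applied to the model form $e^{s^2}\mu\,\kappa(\vartheta,\vartheta')$ produced by the previous step, which is again of the form (\ref{polar}) for the same $J$. The errors of the steps therefore simply add up, and each can be made arbitrarily small. The scale factors multiply to $e^{\tau^2}$. The product of a ball and a disc is contractible, so the argument also applies with parameters.
\end{proof}

\begin{thm}\label{hprinciple}
Let $\psi$ be a closed primitive 3-form on $M$. Let $\cla$ be either the affine space $\psi+\mathrm{Im}\,\cld$ or the space of all closed primitive forms in the de Rham class of $\psi$. Then the inclusion
\[\cla\cap\Gamma(\clo)\hookrightarrow\Gamma(\clo)\]
is a weak homotopy equivalence.
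\end{thm}
\begin{proof}
Let $\phi_y\in\Gamma(\clo)$ be a family parametrized by $y$ in a disc $D^k$, $k\ge0$, with $\phi_y\in\cla$ for $y\in\partial D^k$. We must deform it into $\cla$ relative to the boundary. Since $\cla$ is affine and $\Gamma(\clo)$ is open, we may assume that the family is smooth and lies in $\cla$ for $y$ in a collar of $\partial D^k$. Using a cutoff function in the collar to interpolate with $\psi$, we get a smooth family $\psi_y\in\cla$ such that $\epsilon_y=\phi_y-\psi_y$ vanishes for $y$ near $\partial D^k$.

Write $\phi_y=\mu_y\kappa_y$ as in (\ref{polar}). Choose a function $\tau(y)$ which vanishes near $\partial D^k$ and equals a constant $T$ wherever $\epsilon_y\neq0$. Apply Proposition \ref{amplify} and put $\varphi_y=\psi_y+\cld\gamma_y\in\cla$. Then
\[\left|\varphi_y-e^{\tau^2}\mu_y\kappa'_y\right|\le\delta+|\epsilon_y|.\]
For large $T$ and small $\delta$, the right side is smaller than $\delta_0e^{\tau^2}\mu_y$ everywhere. So the segment from $\varphi_y$ to $e^{\tau^2}\mu_y\kappa_y'$ lies in $\Gamma(\clo)$. The latter family is homotopic to $\phi_y$. All of these homotopies are constant near $\partial D^k$.
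\end{proof}

The construction also keeps the auxiliary metric under control, which is what we need in the next section.

\begin{cor}\label{dense}
Fix $J$, a section $\kappa\in\Gamma(\clk)$, a closed primitive 3-form $\psi$ and $\delta>0$. For every sufficiently large constant $c$, there exist $\gamma$ and a section $\kappa'\in\Gamma(\clk)$ homotopic to $\kappa$ such that
\[\left|c^{-1}(\psi+\cld\gamma)-\kappa'\right|<\delta.\]
\end{cor}
\begin{proof}
Apply Proposition \ref{amplify} to $\kappa$ with $e^{\tau^2}=c$ and with error at most $1$. We get $|\psi+\cld\gamma-c\kappa'|\le1+|\kappa|+|\psi|$.
\end{proof}

\section{$Q$-integrability}

The forms of Corollary \ref{dense} have almost constant $Q$. We have no control on their derivatives, so the implicit function theorem cannot be applied to them directly. Instead we split the error. Its short waves are removed by an elliptic operator. Its long waves are removed by adjusting the amplitudes of many small bumps, which affect $Q$ only at second order. The use of such a quadratic effect goes back to Nash \cite{nash}.

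For a stable form $\varphi$ write
\[Q(\varphi+\psi)=Q(\varphi)+\ell_\varphi(\psi)+B_\varphi(\psi)+O(|\psi|^3),\]
where $B_\varphi$ is quadratic, and put
\[L=\ell_\varphi\circ\cld,\qquad P=LL^*.\]
By Part 3 of Lemma \ref{linear}, $P$ is a formally self-adjoint scalar operator of order four with positive principal symbol. We write $L_0$ and $P_0$ for the constant coefficient operators on $\rr^6$ associated with $\kappa_0$.

\begin{lemma}\label{bumps}
There are smooth primitive 3-forms $\gamma^+$ and $\gamma^-$, compactly supported in the unit ball of $\rr^6$, such that
\[L_0\gamma^\pm=0,\qquad \pm\int B_{\kappa_0}(\cld\gamma^\pm)>0.\]
\end{lemma}
\begin{proof}
Let $b=a_2$ for $\gamma^+$ and $b=b_3$ for $\gamma^-$. In each case $b$ is orthogonal to $p_1$ and $b_2$, so (\ref{gram}) gives
\[\ell_{\kappa_0}(e^1\wedge b)=0,\qquad B_{\kappa_0}(e^1\wedge b)=16\<b,b\>.\]
Take a nonzero real function $\chi\in C_c^\infty(\rr^6)$ and set
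\[\gamma=(P_0-L_0^*L_0)\left(\chi(x/R)\cos x^1\;e^2\wedge b\right),\]
where $P_0$ acts componentwise. Since $P_0$ commutes with $L_0$, we have $L_0\gamma=0$. Let $p>0$ be the symbol of $P_0$ at $e^1$. Then
\[\cld\gamma=-p\,\chi(x/R)\cos x^1\;e^1\wedge b+O(R^{-1}),\]
and hence
\[\int B_{\kappa_0}(\cld\gamma)=8p^2\<b,b\>R^6\int\chi^2+O(R^5).\]
Take $R$ large, and then dilate the support into the unit ball.
\end{proof}

\begin{prop}\label{exact}
There is a universal constant $0<\delta_1<\delta_0/2$ with the following property. Let $\varphi$ be a smooth primitive 3-form on $M$ with $|\varphi-\kappa|<\delta_1$ for some $J$ and some $\kappa\in\Gamma(\clk)$. Then there is a smooth primitive $\gamma$ with
\[Q(\varphi+\cld\gamma)\equiv Q_0,\qquad |\cld\gamma|<\delta_0/2.\]
\end{prop}
\begin{proof}
We use four parameters $\rho,a,\delta_1,N$, which will be fixed in this order. Only $N$ will depend on $(M,\omega,J,\varphi)$. We write $C$ for universal constants and $C_\rho$ for constants depending only on $\rho$. We write $o(1)$ for quantities that tend to zero as $N\to\infty$ with everything else fixed.

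Replace $(\omega,\varphi,\kappa)$ by $(N^2\omega,N^3\varphi,N^3\kappa)$. This changes neither $Q$, nor the pointwise norms of these forms, nor $\mathrm{Im}\,\cld$. Around any $x\in M$, use normal coordinates associated with a unitary frame in which $\kappa(x)=\kappa_0$. As $N\to\infty$, the metric, $\omega$ and $\varphi$ become $C^\infty$-close to constant tensors on balls of any fixed radius, uniformly in $x$. The first two of these constant tensors are standard, and the third is within $\delta_1$ of $\kappa_0$. In particular, the local elliptic estimates for $P$ hold with universal constants when $\delta_1$ is small and $N$ is large.

\medskip\noindent\emph{Step 1: the bumps.} Take a maximal $4\rho$-separated set $\{x_j\}\subset M$, with Voronoi cells $V_j$. The cell $V_j$ contains the ball of radius $2\rho$ about $x_j$ and lies in the ball of radius $4\rho$. In the coordinates at $x_j$, let $\gamma_j^\pm$ be the primitive part of
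\[\lambda_j^\pm\rho^2\,\gamma^\pm\big(2(x\mp\rho e_1)/\rho\big),\]
where the coefficients of $\gamma^\pm$ are evaluated at the indicated point. Put $w_j^\pm=\cld\gamma_j^\pm$. These forms have pairwise disjoint supports. By Lemma \ref{bumps}, for small $\delta_1$ and large $N$ we can choose $0<\lambda_j^\pm\le C$ such that
\[\int B_\varphi(w_j^\pm)=\pm\tfrac12\mathrm{vol}(V_j).\]
We then have
\begin{equation}\label{bumpest}
|w_j^\pm|\le C,\qquad \|w_j^\pm\|_{C^1}\le C_\rho,\qquad \|\ell_\varphi(w_j^\pm)\|_{C^1}\le C_\rho\delta_1+o(1).
\end{equation}
Define
\[r=\sum_j\big(B_\varphi(w_j^+)+B_\varphi(w_j^-)\big),\qquad m_j=B_\varphi(w_j^+)-B_\varphi(w_j^-).\]
These functions are bounded by $C$. The function $r$ has mean zero on each cell, and $m_j$ is supported in $V_j$ with integral $\mathrm{vol}(V_j)$.

\medskip\noindent\emph{Step 2: the linear equation.} Consider the operator
\[\cll u=Pu+\sum_ju(x_j)m_j.\]
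We claim that there are universal constants $\rho$ and $C_1$ such that, for small $\delta_1$ and large $N$,
\begin{equation}\label{apriori}
\cll u=f+tr,\quad t\in\rr\quad\Longrightarrow\quad\|u\|_{C^0}\le C_1\|f\|_{C^0}+\tfrac14|t|.
\end{equation}
Suppose not. We then obtain a sequence of examples with
\[\rho\to0,\quad\delta_1\to0,\quad\|u\|_{C^0}=1,\quad\|f\|_{C^0}\to0,\quad|t|\le4.\]
We may take $N$ so large in each example that the data converge smoothly, on larger and larger balls, to the flat model with the form $\kappa_0$. Center the coordinates at a maximum of $|u|$.

The functions $Pu$ are uniformly bounded. By the interior $W^{4,p}$ estimates, a subsequence of the $u$ converges in $C^1_{\mathrm{loc}}$ to a bounded function $u_\infty$ on $\rr^6$ with $|u_\infty(0)|=1$. The cells shrink to points, so Step 1 shows that $r\to0$ and $\sum u(x_j)m_j\to u_\infty$ as distributions. Hence
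\[(P_0+1)u_\infty=0.\]
The symbol of $P_0+1$ is at least $1$, so the Fourier transform gives $u_\infty=0$. This contradiction proves (\ref{apriori}).

Fix this $\rho$ and a H\"older exponent $0<\nu<1$. The operator $\cll:C^{4,\nu}\to C^{0,\nu}$ differs from $P$ by an operator of finite rank, so it is Fredholm of index zero. By (\ref{apriori}) and the Schauder estimates, it is invertible with $\|\cll^{-1}\|\le C_\rho$. Moreover, $u_0=-\cll^{-1}r$ satisfies
\[\|u_0\|_{C^0}\le\tfrac14,\qquad\|u_0\|_{C^{4,\nu}}\le C_\rho.\]

\medskip\noindent\emph{Step 3: the nonlinear equation.} Let $u$ range over the closed ball of radius $1/4$ about $u_0$ in $C^{4,\nu}$. Then $|u|\le1/2$, and we may define
\[w(u)=\sum_j\left(\sqrt{1+u(x_j)}\,w_j^++\sqrt{1-u(x_j)}\,w_j^-\right),\]
\[\varphi_u=\varphi+a\,w(u)+a^2\cld L^*u.\]
Since the supports are disjoint, $B_\varphi(w(u))=r+\sum u(x_j)m_j$. Expanding the quartic polynomial $Q$, we get
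\[a^{-2}\big(Q(\varphi_u)-Q_0\big)=\cll u+r+\cle(u),\]
where
\[\cle(u)=a^{-2}\big(Q(\varphi)-Q_0\big)+a^{-1}\ell_\varphi(w(u))+a\,\mathcal{R}.\]
Here $\mathcal{R}$ is a universal polynomial in $a$, $\varphi$, $w(u)$ and $\cld L^*u$. By (\ref{bumpest}), the map $\cle$ into $C^{0,\nu}$ and its derivative are bounded on our ball by
\[C_\rho\left(a+\delta_1a^{-2}\right)+o(1).\]
Choose $a$ small, then $\delta_1$ small, and then $N$ large. The map $u\mapsto u_0-\cll^{-1}\cle(u)$ is now a contraction of the ball. Its fixed point satisfies $Q(\varphi_u)=Q_0$ and $|\varphi_u-\varphi|\le C_\rho a<\delta_0/2$.

It remains to check smoothness. Regard the numbers $u(x_j)$ as constants. Then $Q(\varphi_u)=Q_0$ is a fully nonlinear scalar equation of order four for $u$, with smooth coefficients. The principal symbol of its linearization is $a^2$ times a small perturbation of the symbol of $P$, so the equation is elliptic. By difference quotients and the Schauder estimates, its $C^{4,\nu}$ solution $u$ is smooth. Finally, $\varphi_u-\varphi\in\mathrm{Im}\,\cld$ by construction.
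\end{proof}

We can now prove our main theorem.

\begin{thm}\label{main}
Let $(M,\omega)$ be a closed symplectic 6-manifold and let $\clo$ be $\clo_-^-$ or $\clo_+$. Let $\phi\in\Gamma(\clo)$, and let $\psi$ be a closed primitive 3-form. For every sufficiently large constant $c$, there is a smooth form $\varphi\in\psi+\mathrm{Im}\,\cld$ which is homotopic to $\phi$ in $\Gamma(\clo)$ and satisfies
\[\ud\varphi=0,\qquad\omega\wedge\varphi=0,\qquad Q(\varphi)\equiv c^4Q_0.\]
\end{thm}
\begin{proof}
Write $\phi=\mu\kappa$ as in (\ref{polar}). Corollary \ref{dense} gives a form $c^{-1}(\psi+\cld\gamma)$ within $\delta_1$ of a section $\kappa'$ homotopic to $\kappa$. Correct this form by Proposition \ref{exact}. The result is within $\delta_0$ of $\kappa'$, so it is homotopic to $\phi$ in $\Gamma(\clo)$. Now multiply it by $c$.
\end{proof}

\begin{rmk}\label{classes}
The form $\psi$ can be taken in any de Rham class whose product with $[\omega]$ vanishes. Indeed, if $\psi'$ represents such a class, then $\omega\wedge\psi'=\ud(\omega\wedge\beta)$ for some 2-form $\beta$, because every 4-form is divisible by $\omega$. The form $\psi'-\ud\beta$ is then primitive. In particular, as soon as $\Gamma(\clo)$ is nonempty, the functional $\int_MQ(\varphi)\,\omega^3/3!$ considered in \cite{fei} is unbounded on the closed forms of type $\clo$ in every such class.
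\end{rmk}

\section{Existence on closed symplectic 6-manifolds}

By a symplectic half-flat $\mathrm{SU}(1,2)$-structure on $(M,\omega)$ we mean a closed form of type $\clo_-^-$ with constant $Q$. A symplectic half-flat $\mathrm{SL}(3,\rr)$-structure is a closed form of type $\clo_+$ with constant $Q$. The value of the constant can be normalized by scaling. Theorem \ref{main} reduces the existence of these structures to a question about the tangent bundle.

\begin{thm}\label{criterion}
Let $(M,\omega)$ be a closed connected symplectic 6-manifold.
\begin{enumerate}
\item It carries a symplectic half-flat $\mathrm{SU}(1,2)$-structure if and only if $M$ is spin and
\[\int_M\left(c_1^3-4c_1c_2+8c_3\right)=0.\]
\item It carries a symplectic half-flat $\mathrm{SL}(3,\rr)$-structure if and only if $TM$ has an orientable Lagrangian subbundle.
\end{enumerate}
In each case, if the condition holds, then the 3-form can be chosen in any class of $H^3(M;\rr)$ whose product with $[\omega]$ vanishes, including the zero class.
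\end{thm}
\begin{proof}
By (\ref{polar}), Theorem \ref{main} and Remark \ref{classes}, we only need to decide when the structure group reduces from $\mathrm{U}(3)$ to the stabilizer of $\kappa_0$. For $\clo_+$ this stabilizer is $\mathrm{SO}(3)$. A reduction to $\mathrm{SO}(3)$ exists exactly when there is an orientable Lagrangian subbundle, which proves Part 2.

For $\clo_-^-$, the proof of Lemma \ref{compact} shows that a reduction exists exactly when there is a complex splitting $TM=S\oplus E$ with $S$ a line bundle isomorphic to $\det E$. Equivalently, $TM$ must contain a line bundle $S$ whose first Chern class $x$ satisfies $2x=c_1$. Such a class $x$ exists if and only if $M$ is spin. Given $x$, the bundle $S$ embeds in $TM$ if and only if $TM\otimes S^{-1}$ has a nowhere vanishing section. The only obstruction is the Euler class
\[c_3(TM\otimes S^{-1})=c_3-c_2x+c_1x^2-x^3=\tfrac18\left(c_1^3-4c_1c_2+8c_3\right).\qedhere\]
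\end{proof}

\begin{ex}
Suppose that $c_1=0$. Then a symplectic half-flat $\mathrm{SU}(1,2)$-structure exists if and only if the Euler characteristic is zero. So there is one on every Calabi-Yau 3-fold with $h^{1,1}=h^{2,1}$, for every K\"ahler form, and there is none on the quintic. The condition does not force $c_1$ to vanish. It holds for $\ccc P^3$, where $(c_1^3,c_1c_2,c_3)=(64,24,4)$, and for the flag manifold of $\ccc^3$, where these numbers are $(48,24,6)$.

Both structures exist on every compact quotient of a 6-dimensional symplectic Lie group by a lattice, whether or not invariant ones do, because the tangent bundle is symplectically trivial. Both also exist on $K3\times T^2$. To see this, choose a line bundle $S$ on the $K3$ surface with $c_1(S)^2=-24$. Since $\mathrm{SU}(2)$-bundles on a closed oriented 4-manifold are classified by $c_2$, the tangent bundle of the $K3$ surface is isomorphic to $S\oplus\bar S=S_\rr\otimes\ccc$.
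\end{ex}

\begin{rmk}
If $\varphi$ is as in Theorem \ref{main}, then $\varphi'=F(\varphi)$ has the same type, has constant $Q$, and satisfies $\ud F(\varphi')=0$. So the criteria of Theorem \ref{criterion} also govern the forms that are $F$-integrable and $Q$-integrable in the sense of \cite{fei}. They do not govern $F$-harmonic forms, for which $\varphi$ and $F(\varphi)$ are both closed. For a stable $F$-harmonic form we have $\int_M\varphi\wedge F(\varphi)\neq0$, which is impossible on $\ccc P^3$, for example.
\end{rmk}

Finally we turn to the definite orbit $\clo_-^+$. Our corrugations use a circle of forms inside $\varphi+W_\xi$ which surrounds the forms with $Q=0$. No such circle is available here.

\begin{prop}\label{convex}
For every $\varphi\in\clo_-^+$ and $\xi\neq0$, the set $(\varphi+W_\xi)\cap\clo_-^+$ is convex.
\end{prop}
\begin{proof}
Since $\mathrm{SU}(3)$ is transitive on the unit sphere, after scaling we may assume that $\varphi=e^1\wedge a_1-e^2\wedge a_2$ and $\xi=e^1$. By (\ref{gram}),
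\[Q(e^1\wedge\beta-e^2\wedge a_2)=-16\<\beta^\perp,\beta^\perp\>,\]
where $\beta^\perp$ is the component of $\beta$ orthogonal to $a_2$. The space $a_2^\perp$ has signature $(1,3)$. So the set where $Q<0$ has two components, each of them convex. One contains $\varphi$. The other contains $-e^1\wedge a_1-e^2\wedge a_2$, which lies in $\clo_-^-$.
\end{proof}

The same calculation shows that the relation $\clo_-^-$ is not ample, since the second component is convex too. This is why the covectors in Proposition \ref{amplify} were adapted to the form. For $\clo_-^+$ the conclusion of Corollary \ref{dense} is itself false, as the following consequence of the K\"ahler identities shows.

\begin{prop}\label{hodge}
Let $(M,\omega,J)$ be a compact K\"ahler 3-fold, and let $\varphi$ be a closed real 3-form whose cohomology class has no $(3,0)$-component. Then
\[\|\varphi^{3,0}\|_{L^2}\le\|\varphi^{2,1}\|_{L^2}.\]
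\end{prop}
\begin{proof}
Write $\varphi=h+\ud\alpha$ with $h$ harmonic. After changing $\alpha$ by an exact form, we may assume that $\partial^*\alpha^{2,0}=0$. Then
\[\varphi^{3,0}=\partial\alpha^{2,0},\qquad\varphi^{2,1}=h^{2,1}+\bar\partial\alpha^{2,0}+\partial\alpha^{1,1}.\]
The last three terms are mutually orthogonal, because $\partial^*\bar\partial\alpha^{2,0}=-\bar\partial\partial^*\alpha^{2,0}=0$. The equality of the $\partial$- and $\bar\partial$-Laplacians gives $\|\bar\partial\alpha^{2,0}\|=\|\partial\alpha^{2,0}\|$.
\end{proof}

\begin{ex}
Let $M$ be the quotient of a product of three elliptic curves by the involution
\[(z_1,z_2,z_3)\mapsto(z_1+\tfrac12,-z_2,z_3),\]
with its flat K\"ahler structure. The tangent bundle is the sum of two trivial line bundles and a flat line bundle pulled back from a 2-torus, so it is topologically trivial. By Theorem \ref{criterion}, $M$ carries symplectic half-flat structures of both indefinite types. It also carries non-closed forms of type $\clo_-^+$, namely the real parts of nowhere vanishing smooth $(3,0)$-forms. However $h^{3,0}=0$, so Proposition \ref{hodge} shows that no closed form is $C^0$-close to any of these. We do not know whether $M$ carries a closed form of type $\clo_-^+$ at all.
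\end{ex}

\end{document}
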